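\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Dai--He--Lai criteria]{A short proof of the Dai--He--Lai criteria for spectra of Cantor measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{q,b}$ be the Cantor measure with digits $0,1,\dots,q-1$ in base $b$, where $q$ is a proper divisor of $b$. Dai, He and Lai proved that a regular maximal orthogonal set of $\mu_{q,b}$ is a spectrum if its elements have few non-zero tail digits, and is not a spectrum if they have many. We read both statements off one weighted Parseval identity for step functions. Neither the Jorgensen--Pedersen criterion nor any analytic function is needed. The argument weakens the hypothesis of the first statement and gives infinite codimension in the second. We also give short proofs of their theorems on maximal orthogonal sets, sparse spectra and irregular spectra.
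\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Borel probability measure $\mu$ on $\R$ is {\it spectral} if $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$, and $\Lambda$ is then a {\it spectrum} of $\mu$. The subject began with Fuglede's work \cite{Fu} on Lebesgue measure restricted to a domain. Jorgensen and Pedersen \cite{JP} found the first singular continuous examples, among them the one-fourth Cantor measure. Dutkay, Han and Sun \cite{DHS} described the maximal orthogonal sets of that measure by labelings of the binary tree, and showed that such a set can be incomplete.

\medskip

Dai, He and Lai \cite{DHL} extended this description to the measures $\mu_{q,b}$ with $q\mid b$. Their main theorem \cite[Theorem 2.7]{DHL} concerns completeness. (Results are numbered as in the arXiv versions.) It says that {\it a regular maximal orthogonal set is a spectrum if the number of non-zero digits in the tails of its elements grows slowly, and is not a spectrum if this number grows quickly}. From it they obtained arbitrarily sparse spectra.

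Their proof rests on the criterion of \cite{JP} that $\Lambda$ is a spectrum exactly when $Q(\xi)=\sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2$ is identically $1$. The entire extension of $Q$ reduces the question to small $\xi$. Upper and lower bounds for $\widehat\mu$, uniform in $\xi$, then lead to two recursive inequalities for the partial sums of $Q$. One is iterated to a contradiction and the other to an infinite product.

The function $Q$ is also the tool in later work. Dai \cite{D} used it for sets which need not be regular; see also \cite{FL}. Dong, Lu, Yan and Yang \cite{DLYY} used it for infinite convolutions whose tail Fourier transforms have no uniform lower bound. Mao and Wu \cite[Lemma 2.4]{MW} combined it with martingale convergence to reprove completeness when $(q,b)=(2,4)$ and the number of non-zero tail digits is bounded.

A second method tests completeness on step functions. It was used by Dutkay, Haussermann and Lai \cite[Theorem 4.4]{DuHL} and by Lai and Wang \cite[Theorem 3.3]{LW}. They obtain a lower frame bound from a uniform lower bound on the tail Fourier transforms, a condition that goes back to Strichartz \cite{S}. The hypotheses of \cite[Theorem 2.7]{DHL} do not provide such a bound.

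\medskip

In this paper we show that step functions nevertheless give the whole theorem, and more quickly. We divide by the tail Fourier transforms before estimating them, so that {\it the squared norm of a step function is exactly a finite weighted sum of its squared Fourier coefficients} (Lemma \ref{parseval}). Completeness follows by passing to the limit in this identity, and incompleteness by counting dimensions. Both bounds on the weights come from one observation: {\it each non-zero tail digit multiplies $|\widehat\mu|^2$ by a factor in a fixed compact subset of $(0,1)$} (Proposition \ref{digits}). There is no auxiliary variable $\xi$, no analytic continuation and no recursion for partial sums.

The formula for the Fourier coefficients of a step function is that of \cite{DuHL,LW}. The orthogonality at finite levels, the grouping of frequencies into blocks, and the idea of estimating $\widehat\mu$ by counting digits are from \cite{DHL}. We prove everything that we use, apart from textbook facts on measures and Hilbert spaces.

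\medskip

Section 2 contains the notation and the statements. Section 3 treats maximal orthogonal sets. The main theorem is proved in Section 4, which depends only on Section 2, and sparse spectra are constructed there. Section 5 applies the same tools to irregular spectra.

\section{Setup and main results}

For integers $2\le q<b$, let $\mu=\mu_{q,b}$ be the distribution of
$$
x=\sum_{j\ge1}x_jb^{-j},
$$
where the $x_j$ are independent and uniform on $\Sigma_q=\{0,\dots,q-1\}$. Since $q<b$, the $x_j$ are functions of $x$. We call $\Lambda\subset\R$ an {\it orthogonal set} if its exponentials are mutually orthogonal in $L^2(\mu)$, and a {\it maximal} one if no larger set is orthogonal.

Except in Remark \ref{gcd}, we assume that $b=qr$ with an integer $r\ge2$. Put $u_\lambda(x)=e^{2\pi ir\lambda x}$ and $F(\xi)=|\int u_\xi\,d\mu|^2$. By independence,
\begin{equation}\label{product}
F(\xi)=\prod_{j\ge0}\varphi(\xi/b^j),
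\end{equation}
where
$$
\varphi(\xi)=\Big|\frac1q\sum_{d=0}^{q-1}e^{2\pi id\xi/q}\Big|^2=\frac1{q^2}\prod_{d=1}^{q-1}4\sin^2\frac{\pi(d-\xi)}q .
$$
The function $\varphi$ is even, has period $q$, and vanishes exactly on $\Z\setminus q\Z$. Its logarithm is strictly concave on $(-1,1)$, so $\varphi$ decreases strictly on $[0,1)$. As $F$ is continuous and $F(0)=1$, the product \eqref{product} vanishes only when a factor does. Hence
\begin{equation}\label{zeros}
\{\xi:F(\xi)=0\}=\{b^ja:\ j\ge0,\ a\in\Z\setminus q\Z\},
\end{equation}
and {\it $F$ is even, and positive and strictly decreasing on $[0,1)$}.

Let $\C=\{-1,0,\dots,b-2\}$. Every integer has a unique finite expansion
$$
\lambda=\sum_{j\ge1}t_jb^{j-1},\qquad t_j=t_j(\lambda)\in\C.
$$
Indeed, $t_1$ is determined by $\lambda$ modulo $b$, and $|\lambda-t_1|/b<|\lambda|$ if $\lambda\ne0$. We call $t_j$ the {\it digit of $\lambda$ in position $j$}. For a word $\omega$ over $\Sigma_q$, let $\omega|_n$ be its prefix of length $n$. The following notions are those of \cite{DHL}.

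\begin{Def}
A {\it tree mapping} is a map $\tau$ from the non-empty finite words over $\Sigma_q$ to $\C$ such that $\tau(0^n)=0$ and $\tau(\sigma_1\cdots\sigma_n)\equiv\sigma_n\pmod q$. An infinite word $\omega$ is {\it regular} if $\tau(\omega|_n)=0$ for all large $n$. For such words we put
$$
\lambda(\omega)=\sum_{j\ge1}\tau(\omega|_j)b^{j-1},\qquad \Lambda(\tau)=\{\lambda(\omega):\omega\text{ is regular}\}.
$$
The mapping $\tau$ is {\it maximal} if every finite word is a prefix of a regular word. It is {\it regular} if every word ending in $0^\infty$ is regular.
\end{Def}

If two regular words $\omega,\omega'$ first differ in position $j$, then
\begin{equation}\label{orth}
\frac{\lambda(\omega)-\lambda(\omega')}{b^{j-1}}\in\Z\setminus q\Z,
\end{equation}
because this integer is congruent to $\omega_j-\omega'_j$ modulo $q$. So $r\Lambda(\tau)$ is always an orthogonal set.

\begin{theorem}[{\cite[Theorem 2.6]{DHL}}]\label{maximal}
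A set $\Lambda$ containing $0$ is a maximal orthogonal set if and only if $\Lambda=r\Lambda(\tau)$ for a maximal mapping $\tau$.
\end{theorem}

Let $\tau$ be a regular mapping. A regular word must end in $0^\infty$, so $\Lambda(\tau)=\{\lambda_k:k\ge0\}$, where $\lambda_k=\lambda(\omega)$ for $k=\sum_j\omega_jq^{j-1}$. Note that
\begin{equation}\label{tail}
q\mid t_j(\lambda_k)\qquad\text{whenever } k<q^n \text{ and } j>n.
\end{equation}
For $q^{n-1}\le k<q^n$, let $N_k^*$ be the number of non-zero digits of $\lambda_k$ beyond position $n$, and let $N_k$ be the position of its last non-zero digit. Put
$$
\cN^*_{m,n}=\max_{q^m\le k<q^n}N_k^*,\qquad
\cL^*_n=\min_{q^n\le k<q^{n+1}}N_k^*,\qquad
\cM_n=\max_{1\le k<q^n}N_k .
$$
The main theorem is the following.

\begin{theorem}[{cf.\ \cite[Theorem 2.7]{DHL}}]\label{main}
There are constants $0<c_1<c_2<1$, depending only on $q$ and $b$, with the following properties for every regular mapping $\tau$.

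\smallskip
\noindent{\rm(i)} Suppose that a strictly increasing sequence of positive integers $\alpha_n$ satisfies
\begin{equation}\label{hyp}
\inf_n\,(\alpha_{n+1}-\cM_{\alpha_n})>-\infty
\quad\text{and}\quad
\sum_{n\ge1}c_1^{\cN^*_{\alpha_n,\alpha_{n+1}}}=\infty .
\end{equation}
Then $r\Lambda(\tau)$ is a spectrum of $\mu$.

\smallskip
\noindent{\rm(ii)} Suppose that $\sum_{n\ge1}c_2^{\cL_n^*}<\infty$. Then $r\Lambda(\tau)$ is not a spectrum of $\mu$. In fact, the closed span of its exponentials has infinite codimension.
\end{theorem}

In \cite{DHL}, part (i) assumes $\alpha_{n+1}-\cM_{\alpha_n}\to\infty$, and part (ii) asserts incompleteness only. Our constants are at least as good as the ones used there (Remark \ref{constants}).

\begin{Example}\label{bounded}
If $\tau$ is regular and $\sup_kN_k^*<\infty$, then $r\Lambda(\tau)$ is a spectrum. Take $\alpha_1=1$ and $\alpha_{n+1}=\alpha_n+\cM_{\alpha_n}$ in (i).
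\end{Example}

This case already produces spectra that are as sparse as we wish.

\begin{theorem}[{\cite[Theorem 2.9]{DHL}}]\label{sparse}
If $g(R)\to\infty$ as $R\to\infty$, then $\mu$ has a spectrum $\Lambda$ with
$$
\sup_{x\in\R}\#\big(\Lambda\cap(x-R,x+R)\big)=o(g(R))\qquad(R\to\infty).
$$
\end{theorem}

The assumption $g(R)\to\infty$, implicit in \cite{DHL}, is clearly necessary. The last result allows one to regularize a mapping along finitely many paths.

\begin{theorem}[{\cite[Theorems 2.10 and 5.1]{DHL}}]\label{irregular}
Let $\tau$ and $\tau'$ be tree mappings which agree except on the prefixes of finitely many words ending in $0^\infty$. Then $r\Lambda(\tau)$ is a spectrum if and only if $r\Lambda(\tau')$ is.
\end{theorem}

\section{Maximal orthogonal sets}

We use the labeling of \cite{DHS,DHL}. The proof is shortened by labeling every orthogonal set, maximal or not, so that one construction gives both implications.

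\begin{proof}[\bf Proof of Theorem \ref{maximal}]
For $\lambda\in\Z$, let $\omega(\lambda)$ be the infinite word obtained by reducing the digits of $\lambda$ modulo $q$. By \eqref{zeros}, an orthogonal set containing $0$ has the form $rA$ with $A\subset\Z$. If the digits of $\lambda,\lambda'\in A$ first differ in position $j$, then $\lambda-\lambda'=b^{j-1}a$ with $a\equiv t_j(\lambda)-t_j(\lambda')\not\equiv0\pmod b$. By \eqref{zeros}, $q\nmid a$, so $\omega(\lambda)$ and $\omega(\lambda')$ also differ in position $j$. Therefore
$$
\tau_A(\omega(\lambda)|_n)=t_n(\lambda)\qquad(\lambda\in A,\ n\ge1)
$$
is a consistent definition. For every remaining word $\sigma$, let $\tau_A(\sigma)$ be the last letter of $\sigma$. Then $\tau_A$ is a tree mapping and $A\subset\Lambda(\tau_A)$. It is maximal, since $\omega(\lambda)$ is regular for $\lambda\in A$, and $\sigma0^\infty$ is regular for each remaining word $\sigma$.

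If $rA$ is a maximal orthogonal set, it follows that $A=\Lambda(\tau_A)$. Conversely, let $\tau$ be maximal and let $rA\supset r\Lambda(\tau)$ be orthogonal. Every finite word is a prefix of $\omega(\lambda)$ for some $\lambda\in\Lambda(\tau)$. Hence $\tau_A=\tau$, and so $A\subset\Lambda(\tau)$.
\end{proof}

\section{Regular spectra}

Let $\theta=\frac{b-2}{b-1}$. For $|y|\le\theta$ and $t\in\{q,2q,\dots,b-q\}$, put
$$
\rho(y,t)=\frac{F((y+t)/b)}{F(y/b)}.
$$
Here $|y|<1<y+t\le b\theta$. Since $F$ is even and strictly decreasing on $[0,1)$, we have $F(\theta)\le\rho<1$. Define
$$
c_1=F(\theta),\qquad c_2=\max\rho .
$$
By compactness $c_2<1$. Also $0<c_1<F(1/r)=\rho(0,q)\le c_2$, because $1/r<\theta<1$.

\begin{Prop}\label{digits}
Suppose that the digits of $\lambda\in\Z$ beyond position $n$ are all divisible by $q$, and that exactly $h$ of them are non-zero. Then
$$
c_1^{h+1}\le F(\lambda/b^n)\le c_2^h .
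$$
\end{Prop}

\begin{proof}
Let $s_j=t_1+t_2b+\dots+t_jb^{j-1}$, so that $|s_j|\le\theta b^j$. In particular, $c_1\le F(s_n/b^n)\le1$. Let $j>n$ and $t_j\neq0$. By \eqref{product},
$$
F(s/b^n)=\varphi(s/b^n)\cdots\varphi(s/b^{j-1})\,F(s/b^j).
$$
As $q\mid t_j$, the factors $\varphi$ are the same for $s=s_{j-1}$ and for $s=s_j=s_{j-1}+t_jb^{j-1}$. Hence
$$
\frac{F(s_j/b^n)}{F(s_{j-1}/b^n)}=\rho\Big(\frac{s_{j-1}}{b^{j-1}},t_j\Big)\in[c_1,c_2].
$$
We pass from $s_n$ to $\lambda$ in $h$ such steps.
\end{proof}

Let $\cS_n$ be the $q^n$-dimensional space of functions of $x_1,\dots,x_n$, the {\it step functions} of level $n$. These spaces increase with $n$. Their union is dense in $L^2(\mu)$, as it approximates continuous functions uniformly on the support of $\mu$. Write $x=x'+x''$ with $x'=\sum_{j\le n}x_jb^{-j}$, and define $u_{\lambda,n}\in\cS_n$ by $u_{\lambda,n}(x)=u_\lambda(x')$. Since $b^nx''$ is independent of $x'$ and has distribution $\mu$,
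\begin{equation}\label{coef}
|\langle f,u_\lambda\rangle|^2=|\langle f,u_{\lambda,n}\rangle|^2\,F(\lambda/b^n)\qquad(f\in\cS_n).
\end{equation}

\begin{Lem}\label{parseval}
If $\tau$ is regular and $f\in\cS_n$, then
\begin{equation}\label{identity}
\|f\|^2=\sum_{k<q^n}\frac{|\langle f,u_{\lambda_k}\rangle|^2}{F(\lambda_k/b^n)} .
\end{equation}
\end{Lem}

\begin{proof}
The $q$-adic expansions of distinct $k,l<q^n$ first differ in some position $j\le n$. So by \eqref{orth},
$$
|\langle u_{\lambda_k,n},u_{\lambda_l,n}\rangle|^2=\prod_{j=1}^{n}\varphi\Big(\frac{\lambda_k-\lambda_l}{b^{j-1}}\Big)=0.
$$
The $q^n$ functions $u_{\lambda_k,n}$ are thus an orthonormal basis of $\cS_n$. Now apply Parseval's identity and \eqref{coef}. The denominators are positive by \eqref{tail} and Proposition \ref{digits}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For a step function $f$, write $p_k=|\langle f,u_{\lambda_k}\rangle|^2$. Then $\sum_kp_k\le\|f\|^2$, with equality exactly when $f$ lies in the closed span $V$ of the $u_{\lambda_k}$. By \eqref{tail}, Proposition \ref{digits} applies to every denominator in \eqref{identity}.

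\medskip

(i) Fix a step function $f$. For large $n$, \eqref{identity} gives $\|f\|^2=A_n+B_n$, where
$$
A_n=\sum_{k<q^{\alpha_n}}\frac{p_k}{F(\lambda_k/b^{\alpha_{n+1}})},\qquad
B_n=\sum_{q^{\alpha_n}\le k<q^{\alpha_{n+1}}}\frac{p_k}{F(\lambda_k/b^{\alpha_{n+1}})}.
$$
Choose $K\ge0$ with $\cM_{\alpha_n}\le\alpha_{n+1}+K$ for all $n$. The denominators in $A_n$ are at least $c_1^{K+1}$, and for fixed $k$ they tend to $F(0)=1$. So $A_n\to\sum_kp_k$ by dominated convergence. Next,
$$
c_1^{1+\cN^*_{\alpha_n,\alpha_{n+1}}}B_n\le\sum_{q^{\alpha_n}\le k<q^{\alpha_{n+1}}}p_k .
$$
The right side is summable in $n$, while the series in \eqref{hyp} diverges. Hence $\liminf B_n=0$, and $\|f\|^2=\sum_kp_k$. Thus $V$ contains all step functions, and $V=L^2(\mu)$.

\medskip

(ii) Take any $m$ with $\sum_{n\ge m}c_2^{\cL_n^*}<1$. The functions in $\cS_{m+1}$ that are orthogonal to $u_{\lambda_k}$ for all $k<q^m$ form a space $W$ of dimension at least $q^{m+1}-q^m$. Let $0\ne f\in W$. For $n\ge m$ and $q^n\le k<q^{n+1}$ we have $F(\lambda_k/b^{n+1})\le c_2^{\cL^*_n}$. Using \eqref{identity} at level $n+1$, we get
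$$
\sum_kp_k=\sum_{n\ge m}\ \sum_{q^n\le k<q^{n+1}}p_k\le\sum_{n\ge m}c_2^{\cL_n^*}\|f\|^2<\|f\|^2 .
$$
So $W\cap V=\{0\}$, and $V$ has codimension at least $q^{m+1}-q^m$ for all large $m$.
\end{proof}

\begin{Rem}\label{constants}
In our notation, the constants used in \cite{DHL} are $c_{\min}=F(1-1/b)$ and $c_{\max}=\varphi(q/b^2)$. Since $\theta<1-1/b$, we have $c_1>c_{\min}$. Moreover, $\log F$ is concave on $[0,1)$ and vanishes at $0$, so $\rho(y,t)\le F((y+t-|y|)/b)$. As $y+t-|y|\ge q(1-\theta)>q/b$, this gives $c_2\le F(q/b^2)\le c_{\max}$. So Theorem \ref{main} also holds with the original constants.
\end{Rem}

The sparse spectra are built as in \cite{DHL}, by giving each frequency one distant non-zero digit.

\begin{proof}[\bf Proof of Theorem \ref{sparse}]
For $k\ge1$, choose $R_k>0$ with $g\ge k^2$ on $[R_k,\infty)$. Let $\tau(0^n)=0$. If $\sigma=\sigma_1\cdots\sigma_n$, $\sigma_n\ne0$, is the $q$-adic expansion of $k$, put $\tau(\sigma)=\sigma_n$, put $\tau(\sigma0^{\ell_k})=q$ for one $\ell_k\ge1$, and put $\tau(\sigma0^\ell)=0$ for all other $\ell\ge1$. Then $\tau$ is regular and $N_k^*=1$, so $r\Lambda(\tau)$ is a spectrum by Example \ref{bounded}.

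The number $\lambda_k$ depends only on $\ell_1,\dots,\ell_k$, and it tends to infinity with $\ell_k$. We can therefore choose the $\ell_k$ in turn so that $r(\lambda_k-\lambda_{k-1})\ge2R_k$. Suppose that $(x-R,x+R)$ contains $s+1\ge2$ points of the spectrum. It then contains $r\lambda_{k-1}$ and $r\lambda_k$ for some $k\ge s$. Hence $R>R_k$ and $s\le k\le\sqrt{g(R)}$. The number of points is thus at most $1+\sqrt{g(R)}=o(g(R))$.
\end{proof}

\begin{Rem}\label{gcd}
The remaining theorem of \cite{DHL} is its Theorem 2.1: $\mu_{q,b}$ is spectral if $q\mid b$, and it has an infinite orthogonal set exactly when $d=\gcd(q,b)>1$. The first claim is Example \ref{bounded} for $\tau(\sigma_1\cdots\sigma_n)=\sigma_n$. The second follows as in \cite{DHL}. The zeros of $\widehat\mu_{q,b}$ are the numbers $b^na/q$ with $n\ge1$ and $a\in\Z\setminus q\Z$. If $d=1$, they lie in $q^{-1}\Z\setminus\Z$, so an orthogonal set has at most $q$ elements. If $d>1$, they include the zeros of $\widehat\mu_{d,b}$, so any spectrum of $\mu_{d,b}$ is an infinite orthogonal set for $\mu_{q,b}$.
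\end{Rem}

\section{Irregular spectra}

As in \cite[Section 5]{DHL}, we split the tree into the subtrees that branch off one path. We do this directly in $L^2(\mu)$, using the Cuntz isometries familiar from the work of Jorgensen, Pedersen and Dutkay.

Let $\tau$ be a tree mapping, and let $Tx=bx-x_1$ be the shift, which preserves $\mu$. For a word $\sigma$ of length $n\ge0$, put
$$
s(\sigma)=\sum_{j=1}^n\tau(\sigma|_j)b^{j-1},\qquad V_\sigma g=u_{s(\sigma)}\cdot(g\circ T^n).
$$
Then $V_\sigma$ is an isometry of $L^2(\mu)$ into itself, and we denote its range by $H_\sigma$. For $\lambda\in\Z$ we have $u_\lambda\circ T^n=u_{b^n\lambda}$, since $b^nx-T^nx\in\Z$. Hence, for $d\in\Sigma_q$ and $t=\tau(\sigma d)$,
$$
V_{\sigma d}\,g=V_\sigma\big(u_t\cdot(g\circ T)\big),\qquad u_t(x)=e^{2\pi idx_1/q}\,u_{t/b}(Tx).
$$
So $H_{\sigma d}$ is the image under $V_\sigma$ of $\{e^{2\pi idx_1/q}g(Tx):g\in L^2(\mu)\}$. The finite Fourier expansion in the variable $x_1$ now gives
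\begin{equation}\label{split}
H_\sigma=\bigoplus_{d\in\Sigma_q}H_{\sigma d}.
\end{equation}

\begin{Lem}\label{path}
Let $\omega$ end in $0^\infty$, and let $\mathcal B$ be the set of words $(\omega|_n)d$ with $n\ge0$ and $d\ne\omega_{n+1}$. Then
$$
L^2(\mu)=H\oplus\bigoplus_{\sigma\in\mathcal B}H_\sigma,
$$
where $H=\mathbb Cu_{\lambda(\omega)}$ if $\omega$ is regular, and $H=\{0\}$ otherwise.
\end{Lem}

\begin{proof}
Iterating \eqref{split} gives the decomposition with $H=\bigcap_nH_{\omega|_n}$. Let $P$ be the orthogonal projection onto $H$, and put $s_n=s(\omega|_n)$. The space $H_{\omega|_n}$ consists of the functions $u_{s_n,n}\cdot(g\circ T^n)$, so the projection of $f\in\cS_n$ onto it is $\langle f,u_{s_n,n}\rangle u_{s_n,n}$. By \eqref{coef}, every step function $f$ satisfies
$$
\|Pf\|^2=\lim_{n\to\infty}\frac{|\langle f,u_{s_n}\rangle|^2}{F(s_n/b^n)} .
$$
If $\omega$ is regular, then $s_n=\lambda(\omega)$ for large $n$, and the limit is $|\langle f,u_{\lambda(\omega)}\rangle|^2$. Otherwise, choose $m$ with $f\in\cS_m$ and $\omega_j=0$ for all $j>m$. By \eqref{coef}, the numerator is at most $\|f\|^2F(s_n/b^m)$. This tends to $0$ by Proposition \ref{digits}, since infinitely many $\tau(\omega|_j)$ are non-zero. The denominator is at least $c_1$, so $Pf=0$. In both cases the density of the step functions identifies $H$.
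\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{irregular}]
Changing one path at a time, we may assume that $\tau$ and $\tau'$ differ only on the prefixes of a single word $\omega$ ending in $0^\infty$. Every regular word other than $\omega$ has a unique prefix $\sigma\in\mathcal B$. If this word is $\sigma\eta$, then
$$
u_{\lambda(\sigma\eta)}=V_\sigma u_{\lambda'},\qquad\text{where }\lambda'=\sum_{j\ge1}\tau(\sigma\eta_1\cdots\eta_j)b^{j-1}.
$$
Let $\Lambda_\sigma$ be the set of the numbers $\lambda'$ obtained for a given $\sigma$. By Lemma \ref{path}, $r\Lambda(\tau)$ is a spectrum if and only if $r\Lambda_\sigma$ is a spectrum for every $\sigma\in\mathcal B$. The set $\Lambda_\sigma$ depends only on the values of $\tau$ on the extensions of $\sigma$, and there $\tau=\tau'$.
\end{proof}

\end{document}
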